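# Model Checking Quantitative Hyperproperties: Space Independent of the Bound, and Exact Complexity

Claude

*Autonomous unpublished manuscript*

## Abstract

Finkbeiner, Hahn and Torfah state that a quantitative hyperproperty with bound $n$ can be checked in space polynomial in the system and logarithmic in $n$. We consider a fragment containing quantitative non-interference and deniability, and remove the dependence on $n$ in two ways. Equality constraints are decidable in space polynomial in the system alone. The logarithms of the least and greatest trace counts can also be computed in such space, to any inverse-polynomial relative error.

We then show that exact inequality constraints with $n$ in binary are coNEXP-complete, already for quantitative non-interference and for deniability. So the approximation cannot be avoided, and the published bound fails for these constraints, unless PSPACE = NEXP.

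## 1. Problem and results

A quantitative hyperproperty [FHT] has the form

$$\forall\pi_1\dots\forall\pi_k.\ \varphi\to(\#\sigma{:}A.\ \psi\ \triangleleft\ n),\qquad \triangleleft\in\{\le,<,=,\ge,>\}.$$

For each tuple of traces of a Kripke structure $K$ that satisfies $\varphi$, it counts the distinct $A$-projections of the traces $\sigma$ that satisfy $\psi$, and compares this number with $n$.

We fix $\varphi,\psi,A$. The input is $K$ together with $n$ in binary, and space means work space. We take $\varphi$ alternation-free and $\psi$ existential; either may be quantifier-free. This covers all examples in [FHT] and the fragment handled by its Max#SAT procedure. Some restriction is needed, since otherwise $\varphi$ alone expresses HyperLTL model checking with any number of alternations.

### Automata formulation

An *instance* consists of a nondeterministic Büchi automaton $B$ over $\Sigma\times\Gamma$ and a set $G\subseteq\Sigma^\omega$, given as a Boolean combination of Büchi automata. Let $m$ be its total size, including the alphabets. Call $v$ an *output on* $u$ if $B$ accepts $(u,v)$, and let $c(u)\in\mathbb N\cup\{\infty\}$ be the number of outputs on $u$. The question is whether $c(u)\triangleleft n$ for all $u\in G$. Put

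$$c^-=\min_{u\in G}c(u),\qquad c^+=\sup_{u\in G}c(u).$$

We assume $G\neq\emptyset$, which can be tested in polynomial space.

The standard construction [FRS] turns our model checking problem into an instance with $m=\mathrm{poly}(|K|)$. The word $u$ is the tuple of reference traces, and $G$ says that they are traces of $K$ satisfying $\varphi$. The automaton $B$ guesses $\sigma$ and the witnesses for $\psi$, and outputs the $A$-projection of $\sigma$. Our upper bounds hold for all instances. They therefore apply to arbitrary formulas too, with $m$ the size of the resulting automata.

### Previous results

Theorem 5 of [FHT] states that model checking needs logarithmic space in $n$ and polynomial space in $|K|$. The other known method is self-composition [FRS, FHT]. It takes space polynomial in $n$ for $\le,<$, and exponential in $n$ for $\ge,>,=$. Later work includes deductive verification [SSS] and statistical verification [AT]. I know of no later improvement of these complexity bounds.

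On finite words, $c^+$ is the *valuedness* of a transducer. Being $n$-valued is decidable in polynomial time for fixed $n$ [GI]. Finite valuedness is decidable in polynomial time, and a finite valuedness is at most $2^{\mathrm{poly}(m)}$ [W]. If accepting runs are counted instead of distinct outputs, the threshold problem is PSPACE-complete [CI]; see [KMRW] for recent bounds on the number of runs. For outputs and binary $n$, I know of no previous bounds beyond PSPACE-hardness and exponential space.

### New results

**Theorem 1.** Let $1/\eta$ and $1/\varepsilon$ be positive integers.

- **(a)** For each $C\in\{c^-,c^+\}$, space $\mathrm{poly}(m,1/\eta)$ suffices to decide whether $C=\infty$, and otherwise to compute $\widehat C$ with $C\le\widehat C\le C^{1+\eta}$.
- **(b)** If $G=\Sigma^\omega$, then $c^+$ can be approximated within a factor $1+\varepsilon$ in space $\mathrm{poly}(m,1/\varepsilon)$.
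- **(c)** The comparison $=$ is decidable exactly in space $\mathrm{poly}(m)$, independently of $n$.
- **(d)** The other four comparisons are decidable in co-nondeterministic time $2^{\mathrm{poly}(m)}$, plus the time to read $n$.
- **(e)** For $C\in\{c^-,c^+\}$, one can distinguish $C\le n$ from $C>(1+\varepsilon)n$ in space $\mathrm{poly}(m,\log(n+2),1/\varepsilon)$. In particular, all comparisons are decidable exactly in space $\mathrm{poly}(m,n)$.

The number $\widehat C$ is returned as a sum of floating-point numbers with exponents in binary.

When $\varphi$ is existential, $G$ can be absorbed into $B$ without changing $c^+$. So (b) computes the leakage $\log_2c^+$ of quantitative non-interference to within $\varepsilon$ bits in space $\mathrm{poly}(|K|,1/\varepsilon)$.

**Theorem 2.** Consider the following property over two atomic propositions:

$$\forall\pi.\ \#\sigma{:}\{\mathit{out}\}.\ \Box(\mathit{in}_\pi\leftrightarrow \mathit{in}_\sigma)\ \triangleleft\ n. \tag{1}$$

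Model checking (1) is PSPACE-complete for $=$, and coNEXP-complete for each of $\le,<,\ge,>$. For $\le$, this holds even when $n$ is a power of two. The approximation problem in Theorem 1(a) is PSPACE-hard.

Deciding whether a letter-to-letter transducer on finite words is $n$-valued, with $n$ in binary, is also coNEXP-complete.

Property (1) with $\le$ is quantitative non-interference. With $>$ and the propositions renamed, it is deniability.

**Relation to [FHT, Theorem 5].** That theorem, read as a bound of $\mathrm{poly}(|K|,\log n)$ space, is strengthened by Theorem 1(c) for equality. For the four inequalities, Theorem 2 shows that it would imply PSPACE = NEXP. Its argument examines prefixes whose length is the number of automaton states, whereas the counterexamples in Section 6 encode exponentially large tilings. Parts (a), (b), (d) and (e) replace it. Our proofs do not use it.

We use Savitch's theorem freely.

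## 2. Reduction to finite words

Let $B$ have state set $Q$, with $N=|Q|$, and initial states $Q_0$. For $x\in\Sigma^*$, let $L_x(p,q)$ be the set of $w\in\Gamma^{|x|}$ such that some path from $p$ to $q$ is labelled $(x,w)$. Extend this notation to sets of states by taking unions.

A *finite instance* consists of $B$, a set $T\subseteq Q$, and a language $R\subseteq\Sigma^*$ given as a Boolean combination of NFAs. Its counting function is

$$f(x)=|L_x(Q_0,T)|.$$

For $z\in\Sigma^\omega$, let $O_z(q)$ be the set of $v$ such that $B$ accepts $(z,v)$ from $q$. The *type* of $z$ is the triple $\tau=(T,U,Y)$, where:

- $T=\{q:O_z(q)\neq\emptyset\}$;
- $U$ is the set of pairs $(p,q)$ for which there are $v\in O_z(p)$ and $v'\in O_z(q)$ with $v\ne v'$;
- $Y$ is the set of states of the automata defining $G$ from which $z$ is accepted.

Each individual membership in $T$, $U$ or $Y$ is a property of $z$ recognised by a Büchi automaton of polynomial size. So a triple is the type of some word exactly when an intersection of polynomially many Büchi automata and their complements is nonempty. This is decidable in polynomial space by on-the-fly complementation [SVW]. Below, $\tau$ ranges over the types that occur.

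Let $f_\tau(x)=|L_x(Q_0,T)|$. Obtain $R_\tau$ from $G$ by reading each Büchi automaton as an NFA with final states in $Y$. Let $R'_\tau$ consist of those $x\in R_\tau$ such that

$$L_x(Q_0,p)\cap L_x(Q_0,q)=\emptyset\quad\text{for all }(p,q)\in U.$$

An NFA on $Q^2$ recognises the failure of this condition. So $R_\tau$ and $R'_\tau$ both give finite instances of polynomial size.

**Lemma 3.** We have $c^+=\sup\{f_\tau(x):\tau\text{ a type},\ x\in R_\tau\}$. The set of finite values of $c$ on $G$ is $\bigcup_\tau f_\tau(R'_\tau)$.

*Proof.* Let $z$ have type $\tau$. Then $xz\in G$ if and only if $x\in R_\tau$. Moreover, $f_\tau(x)$ is the number of distinct prefixes of length $|x|$ of the outputs on $xz$. The size of a set of infinite words, in $\mathbb N\cup\{\infty\}$, is the supremum of its prefix counts. This proves the first claim.

The extra condition in $R'_\tau$ says that no two distinct outputs on $xz$ share their prefix of length $|x|$. It implies $c(xz)=f_\tau(x)$. Conversely, if $c(u)$ is finite, the condition holds for every factorisation $u=xz$ with $x$ long enough. ∎

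## 3. Extremal values are attained on short words

Fix a finite instance of size $m$ with $R\neq\emptyset$. Let $h(x)$ be the block-diagonal Boolean matrix with the following blocks:

- the transition relations on $x$ of the NFAs defining $R$;
- the relation on $Q^2\times\{0,1\}$ that takes $(p,p',b)$ to $(q,q',b')$ when there are $w\in L_x(p,q)$ and $w'\in L_x(p',q')$ with $b'=b\vee[w\ne w']$.

Then $h$ is a monoid morphism into the Boolean matrices of some dimension $g=\mathrm{poly}(m)$. The matrix $h(x)$ determines whether $x\in R$, and it determines $\min(2,|L_x(p,q)|)$. It also determines whether some word of $L_x(p,q)$ differs from some word of $L_x(p',q')$.

Every value of $h$ is attained on a word of length less than $2^{g^2}$. Whether a matrix is a value of $h$ can be tested in polynomial space, by guessing the word letter by letter.

We use the following result.

**Jecker's theorem** [J, Theorems 1 and 2]. Every word of length at least $(k\,2^{4g^2})^{(g^2+g+2)/2}$ has a factorisation $u=xy_1\cdots y_kz$ in which the blocks $y_i$ are nonempty and have the same idempotent image under $h$.

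### Deleting blocks

Fix such a factorisation. For $0\le i\le k$, *boundary* $i$ is the position after $xy_1\cdots y_i$. Write

$$L_{i,j}=L_{y_{i+1}\cdots y_j},\qquad P_i(p)=L_{xy_1\cdots y_i}(Q_0,p),\qquad S_j(r)=L_{y_{j+1}\cdots y_kz}(r,T).$$

The number $e(p,q)=\min(2,|L_y(p,q)|)$ is the same for every nonempty concatenation $y$ of blocks.

Call $p$ a *loop state* if $e(p,p)\ge1$. For each loop state $p$, fix words $\alpha_i^p\in L_{y_i}(p,p)$, and put $\alpha^p_{i,j}=\alpha^p_{i+1}\cdots\alpha^p_j$.

Given $N\le a<b\le k-N$, let $u'$ be $u$ with $y_{a+1}\cdots y_b$ deleted. Then $h(u')=h(u)$, so the deletion preserves membership in $R$. The remaining boundaries keep their names. Let $\partial$ delete the corresponding positions from an output, and put

$$\mathcal L=L_u(Q_0,T),\qquad \mathcal L'=L_{u'}(Q_0,T).$$

We need two facts.

**(F1)** Every path on $u$ or $u'$ visits a loop state $p$ at some boundary $s\in[a-N,a-1]$, and a loop state $r$ at some boundary $t\in[b+1,b+N]$.

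Indeed, some state repeats among any $N+1$ consecutive boundaries.

**(F2)** For such $s,p,t,r$, suppose that $e(p,r)=1$, and let $\gamma$ be the word in $L_{b,t}(p,r)$. The only output from $p$ at $s$ to $r$ at $t$ is $\alpha^p_{s,b}\gamma$ in $u$, and $\alpha^p_{s,a}\gamma$ in $u'$.

Both words are such outputs, and $e(p,r)=1$ gives uniqueness.

### The maximum

The next pattern is in the spirit of Weber's criteria for infinite valuedness [W]. A *pump* is a tuple $(x,y,z,p,r)$ such that:

- $xyz\in R$ and $h(y)$ is idempotent;
- $L_x(Q_0,p)$, $L_y(p,p)$, $L_y(r,r)$ and $L_z(r,T)$ are nonempty;
- $|L_y(p,r)|\ge2$.

These conditions depend only on $h(x),h(y),h(z),p,r$. So the existence of a pump is decidable in polynomial space.

**Lemma 4.** If there is a pump, then $f$ is unbounded on $R$. Otherwise $f$ attains a maximum on $R$ at a word of length $2^{\mathrm{poly}(m)}$.

*Proof.* Given a pump, choose $\alpha\in L_y(p,p)$, $\beta\in L_y(r,r)$ and $\gamma\in L_y(p,r)\setminus\{\alpha\}$. For $0\le i<j$, the word $\alpha^i\gamma\beta^{j-1-i}$ first differs from $\alpha^j$ in block $i+1$. These $j$ words are therefore distinct. So $f(xy^jz)\ge j$, and $xy^jz\in R$.

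Suppose there is no pump. Let $u\in R$ be long enough to factor with $k=2N+1$, and take $a=N$, $b=N+1$. We show that $\partial$ maps $\mathcal L$ injectively into $\mathcal L'$. Repeated shortening then proves the lemma.

For $w\in\mathcal L$, choose a path and apply (F1). As there is no pump, $e(p,r)=1$, and hence also $e(p,p)=1$. By (F2), $\partial w\in\mathcal L'$, and $w$ carries $\alpha^p_a\alpha^p_b$ on the blocks $y_ay_b$.

Suppose $\partial w_1=\partial w_2$, and let $p_1,p_2$ be the corresponding first loop states. Then the singletons $L_{y_a}(p_1,p_1)$ and $L_{y_a}(p_2,p_2)$ are equal. Since $h(y_a)=h(y_b)$, the same is true for $y_b$. So $w_1$ and $w_2$ also agree on the deleted block, and $w_1=w_2$. ∎

### The minimum

Deleting blocks can create new outputs. We choose a deletion that merges at least as many outputs as it creates.

**Lemma 5.** The minimum of $f$ on $R$ is attained at a word of length $2^{\mathrm{poly}(m)}$.

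*Proof.* Let $C$ be the minimum, and let $u\in R$ be a shortest word attaining it. Since $R$ contains a word shorter than $2^{g^2}$, the number $C$ has at most $2^{\mathrm{poly}(m)}$ bits.

In a factorisation of $u$, colour each boundary $j\in[N,k-N]$ by the bit lengths of all the numbers

$$\min(C,|L_{j-i,j}(p,q)|),\quad \min(C,|L_{j,j+i}(p,q)|)\qquad(1\le i\le N,\ p,q\in Q).$$

There are $2N^3$ such numbers. So the number of colours has a bound $\kappa=2^{\mathrm{poly}(m)}$ that does not depend on $k$. Put

$$J=8(N^5+1),\qquad k=2N\kappa(J+2).$$

By Jecker's theorem, it suffices to show that $u$ has no factorisation with this $k$.

Suppose it has one. Among the boundaries that are odd multiples of $N$, choose $J+2$ of the same colour:

$$a<j_1<\dots<j_J<b.$$

Delete the blocks between $a$ and $b$. We show that $|\mathcal L'|\le|\mathcal L|$, contradicting the choice of $u$.

*Outputs created.* Take $w'\in\mathcal L'$ and a path for it. Let $s,p,t,r$ be as in (F1), and let $q$ be the state at the splice. If $e(p,r)=1$, then (F2) gives $w'\in\partial\mathcal L$.

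There are at most $N^5$ tuples $(s,p,q,r,t)$ with $p,r$ loop states and $e(p,r)=2$. Each accounts for at most

$$X=|P_s(p)|\,\ell\,\ell'\,|S_t(r)|,\qquad\text{where }\ell=|L_{s,a}(p,q)|,\quad \ell'=|L_{b,t}(q,r)|,$$

words. Fix a tuple that maximises $X$, taking $X=0$ if there is none. Then

$$|\mathcal L'|\le|\partial\mathcal L|+N^5X. \tag{2}$$

If $X=0$ we are done, so assume $X>0$.

*Outputs merged.* The sets $P_s(p)$ and $S_t(r)$ are nonempty, and $e(p,q),e(q,r)\ge1$. So every word counted by $\ell$ or $\ell'$ extends to a word of $\mathcal L$. Hence $\ell,\ell'\le C$.

For $j\in\{j_1,\dots,j_J\}$, consider the window from boundary $j-(a-s)$ to boundary $j+(t-b)$. These windows lie between $a$ and $b$, and no two share a block.

Let $W$ be the number of outputs from $p$ to $r$ on one window. By the colouring, the paths through $q$ at $j$ give $W\ge\ell\ell'/4$. Also $W\ge2$, because $e(p,r)=2$. So at least $W-1\ge\ell\ell'/8$ of these outputs differ from the word $\alpha^p$ on the window.

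Extend each of them to the left as far as $a$ using $\alpha^p$, and to the right as far as $b$ using $\alpha^r$. The result first differs from $\alpha^p_{a,b}$ inside its own window. So different windows give different words, and

$$|L_{a,b}(p,r)|\ge J\ell\ell'/8=(N^5+1)\ell\ell'.$$

For each $(v,v')\in P_s(p)\times S_t(r)$, the set

$$v\,\alpha^p_{s,a}\,L_{a,b}(p,r)\,\alpha^r_{b,t}\,v'\subseteq\mathcal L$$

lies in one fibre of $\partial$. Different pairs give different fibres. Therefore

$$|\mathcal L|-|\partial\mathcal L|\ge|P_s(p)|\,|S_t(r)|\,\big((N^5+1)\ell\ell'-1\big)\ge N^5X.$$

Together with (2), this gives $|\mathcal L'|\le|\mathcal L|$. ∎

## 4. Counting outputs in small space

We now estimate $f(u)$ in one pass over an exponentially long word. We use merge-and-reduce [BS] and sensitivity sampling [LS].

Concatenation multiplies counts, so a direct analysis would compound the errors of exponentially many compressions. We avoid this by leaving certain outputs untouched. An accepted output is then affected by at most $\log_2f(u)$ compressions on each level.

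Let $W$ be a finite set in which each $w$ has a nonempty relation $M(w)\subseteq Q^2$. For nonnegative weights $\lambda$ on $W$ and $S,S'\subseteq Q$, put

$$\lambda[S,S']=\sum_{w:\ M(w)\cap(S\times S')\neq\emptyset}\lambda(w).$$

**Lemma 6.** Let $\lambda$ be positive, let $0<\delta\le1$, and put $\nu=\lceil225N^3/\delta^2\rceil$. There are weights $\lambda'\ge0$ with at most $\nu$ nonzero values such that

$$\lambda[S,S']\le\lambda'[S,S']\le(1+\delta)\lambda[S,S']\qquad\text{for all }S,S'\subseteq Q.$$

Each nonzero $\lambda'(w)$ lies in $[\lambda(w)/\nu,\ 2\lambda[Q,Q]]$ and has $O(\log(2/\delta))$ significant bits.

*Proof.* Assume $W\ne\emptyset$, and put $\theta=\delta/5$. Define

$$s(w)=\sum_{(p,q)\in M(w)}\frac{\lambda(w)}{\lambda[\{p\},\{q\}]},\qquad \bar s=\sum_ws(w)\le N^2.$$

Draw $\nu$ independent samples, choosing $w$ with probability $s(w)/\bar s$. Start from $\lambda''=0$, and let each draw of $w$ add $\lambda(w)\bar s/(\nu s(w))$ to $\lambda''(w)$. This amount is at least $\lambda(w)/\nu$.

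The expectation of $\lambda''[S,S']$ is $\lambda[S,S']$. If $M(w)$ contains a pair $(p,q)\in S\times S'$, then

$$\lambda(w)/s(w)\le\lambda[\{p\},\{q\}]\le\lambda[S,S'].$$

So one draw contributes at most $N^2\lambda[S,S']/\nu$ to $\lambda''[S,S']$. By the Chernoff bound, the relative error exceeds $\theta$ with probability at most

$$2\exp\big(-\nu\theta^2/(3N^2)\big)\le2\exp(-3N).$$

Since $4^N\cdot2\exp(-3N)<1$, some outcome has relative error at most $\theta$ for all $S,S'$.

Divide its weights by $1-\theta$, and round them up with relative error at most $\theta$. The result is the required $\lambda'$, because $(1+\theta)^2/(1-\theta)\le1+5\theta$. Finally, $\lambda'(w)\le\lambda'[Q,Q]\le2\lambda[Q,Q]$. ∎

**Proposition 7.** Let $H\ge1$. A deterministic algorithm reads any word $u$ of length at most $2^H$ once, uses space $\mathrm{poly}(m,H,1/\eta)$, and returns $\widehat f(u)$ with

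$$f(u)\le\widehat f(u)\le f(u)^{1+\eta}.$$

*Proof.* Put $\delta=\eta/(2H)$. For a factor $y$ of $u$ and $w\in\Gamma^{|y|}$, let

$$M_y(w)=\{(p,q):w\in L_y(p,q)\}.$$

Call $w$ *replaceable* if $|L_y(p,q)|\ge2$ for every $(p,q)\in M_y(w)$. A concatenation of outputs on adjacent factors is replaceable if either part is.

A *sketch* for $y$ is a set of words $w$ with $M_y(w)\neq\emptyset$, with positive weights. We require that every word whose weight is not $1$ be replaceable. Sketches are built by three operations.

1. **Initialise.** If $y$ is a letter or the empty word, take all $w$ with $M_y(w)\ne\emptyset$, each with weight $1$.
2. **Multiply.** From sketches for $y$ and $y'$, form all concatenations and multiply their weights. Discard the words whose relation is empty. The result is a sketch for $yy'$.
3. **Compress.** Call a word *protected* if its weight is $1$ and its relation contains a pair that belongs to the relation of no other word of the sketch. There are at most $N^2$ protected words. Keep them unchanged. Apply Lemma 6 to the other words, and drop those that get weight zero.

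Every unprotected word is replaceable: either its weight is not $1$, or each of its pairs is also realised by another word. So compression again gives a sketch, of size at most $N^2+\nu$.

Pad $u$ with empty factors to obtain $2^H$ leaves of a complete binary tree. Initialise the leaves. At each internal node, multiply the sketches of the two children and compress.

*Error.* Let the nodes on level $j$ have factors $y_1,\dots,y_r$ and weights $\lambda_1,\dots,\lambda_r$. Define

$$V_j=\sum_{w_1,\dots,w_r}[\,w_1\cdots w_r\in L_u(Q_0,T)\,]\prod_i\lambda_i(w_i).$$

At the leaves, $V_0=f(u)$. We return $\widehat f(u)=V_H$. Multiplication does not change this sum, so it suffices to analyse the compressions on one level.

Before those compressions, split the sum into parts $V^Z$, where $Z$ is the set of indices $i$ at which $w_i$ is unprotected. Fix all the words except $w_i$. The indicator then says that $M_{y_i}(w_i)$ meets $S\times S'$. Here $S$ is the set of states reached by the fixed prefix, and $S'$ is the set of states from which the fixed suffix leads to $T$.

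By Lemma 6, compressing at an index $i\in Z$ therefore multiplies $V^Z$ by a factor in $[1,1+\delta]$. Compressing at $i\notin Z$ leaves $V^Z$ unchanged. In total, $V^Z$ is multiplied by a factor in $[1,(1+\delta)^{|Z|}]$.

If $V^Z>0$, some path from $Q_0$ to $T$ has replaceable outputs on all the factors indexed by $Z$. Keep its states at the factor boundaries fixed. On each of those factors we can then choose independently between two outputs. Hence

$$2^{|Z|}\le f(u),\qquad\text{and so}\qquad(1+\delta)^{|Z|}\le4^{\delta|Z|}\le f(u)^{2\delta}.$$

If $f(u)=0$, all the $V_j$ are zero. Otherwise $V_j\le V_{j+1}\le f(u)^{2\delta}V_j$. In both cases $f(u)\le V_H\le f(u)^{1+\eta}$.

*Space.* The words themselves are never needed. A sketch is stored as a list of pairs $(M_y(w),\lambda(w))$, with repetitions allowed, and concatenation becomes composition of relations. Evaluating the tree from left to right requires only a constant number of lists per level.

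Suppose the weights on level $j$ lie in $[2^{-E_j},2^{E_j}]$. By Lemma 6 we may take $E_0=0$ and $E_{j+1}=2E_j+O(\log(m\nu))$. So all floating-point exponents have polynomially many bits.

Sums of such numbers can be compared exactly in polynomial space, by scanning the bit positions and keeping the carries. We can therefore find the weights of Lemma 6 by exhaustive search, checking every pair $S,S'$. ∎

## 5. Proof of Theorem 1

Choose $H=\mathrm{poly}(m)$ so that $\Lambda=2^H$ bounds the lengths in Lemmas 4 and 5 for all the finite instances given by $R_\tau$ and $R'_\tau$. The types can be enumerated in polynomial space.

**(a)** By Lemmas 3 and 4, $c^+=\infty$ if and only if the instance of some $R_\tau$ has a pump. By Lemma 3, $c^-=\infty$ if and only if every $R'_\tau$ is empty. Both conditions are decidable in polynomial space.

In the finite cases, Lemmas 3–5 give

$$c^+=\max_{\tau,\ x\in R_\tau,\ |x|\le\Lambda}f_\tau(x),\qquad c^-=\min_{\tau,\ x\in R'_\tau,\ |x|\le\Lambda}f_\tau(x). \tag{3}$$

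Define $\widehat C$ by replacing $f_\tau$ in (3) with the estimate $\widehat f_\tau$ of Proposition 7. Since $t\mapsto t^{1+\eta}$ is increasing, $C\le\widehat C\le C^{1+\eta}$.

To compute $\widehat C$, enumerate the possible output strings of the streaming algorithm. For each one, test whether some admissible pair $(\tau,x)$ produces it. The test guesses $x$ letter by letter, while maintaining $h(x)$, a length counter and the memory of the streaming algorithm. By Savitch's theorem, the total deterministic space is $\mathrm{poly}(m,1/\eta)$.

**(b)** Here every $R_\tau$ is $\Sigma^*$. If $c^+$ is finite, each $f_\tau$ counts the outputs of a finite-valued transducer of size $O(m)$. Weber's bound [W] then gives $c^+\le2^{p(m)}$ for a fixed polynomial $p$. Apply (a) with $\eta=\varepsilon/p(m)$, and use $2^\varepsilon\le1+\varepsilon$.

**(c)** Reject if $c^+=\infty$. Otherwise (3) gives $c^+\le|\Gamma|^\Lambda$, so we also reject if $n$ has more than $m\Lambda+1$ bits.

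By Lemma 3, it remains to check for each $\tau$ that $f_\tau$ is identically $n$ on $R'_\tau$. This function is bounded on $R'_\tau$. By Lemmas 4 and 5, it therefore suffices to check the words of length at most $\Lambda$. We do so by counting words, in the spirit of the equivalence test for unambiguous automata [SH].

For $i=0,1,2$, put

$$\mu_i=\sum_{x\in R'_\tau,\ |x|\le\Lambda}f_\tau(x)^i,$$

where $0^0=1$. We must test whether

$$\Delta:=\mu_2-2n\mu_1+n^2\mu_0=\sum_{x\in R'_\tau,\ |x|\le\Lambda}(f_\tau(x)-n)^2$$

is zero.

The number $\mu_i$ counts the words $(x,w_1,\dots,w_i)$ of length at most $\Lambda$ accepted by a deterministic automaton over $\Sigma\times\Gamma^i$. Its state consists of $h(x)$ and, for each $j$, the subset of $Q$ reached on $(x,w_j)$. It accepts if $x\in R'_\tau$ and each of these subsets meets $T$.

So $\mu_i$ is a sum of entries of powers, up to $\Lambda$, of the matrix that counts this automaton's transitions. The indices of this matrix have polynomially many bits, and its entries are computable in polynomial space. Recursive squaring has depth $O(H)$. Recomputing entries when needed, it gives $\mu_i$ modulo any number of polynomially many bits in polynomial space. The residue of $n$ is found in one pass over its digits.

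Finally, $0\le\Delta<2^\beta$ for some $\beta=2^{\mathrm{poly}(m)}$. So $\Delta=0$ if and only if each of the first $\beta$ primes divides $\Delta$. These primes have polynomially many bits, and we test them in turn.

**(d)** By shifting $n$, it suffices to treat $\le$ and $\ge$. By (3), a violation of $\le n$ is witnessed either by $c^+=\infty$, or by a type $\tau$ and a word $x\in R_\tau$ with $|x|\le\Lambda$ and $f_\tau(x)>n$. A violation of $\ge n$ is witnessed by $\tau$ and $x\in R'_\tau$ with $|x|\le\Lambda$ and $f_\tau(x)<n$.

Guess the witness. To compute $f_\tau(x)$, read $x$ and maintain, for each $S\subseteq Q$, the number of output prefixes whose set of reached states is exactly $S$. This takes time $2^{\mathrm{poly}(m)}$.

**(e)** Choose $1/\eta=O(\log(n+2)/\varepsilon)$ with $(n+2)^\eta\le1+\varepsilon$, and apply (a). If $C\le n$, then $\widehat C\le(1+\varepsilon)n$. If $C>(1+\varepsilon)n$, then either $C=\infty$ or $\widehat C>(1+\varepsilon)n$.

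With $\varepsilon=1/(n+1)$, this decides $C\le n$ exactly. Every comparison is a Boolean combination of such tests with thresholds $n$ and $n-1$. ∎

## 6. Proof of Theorem 2

The upper bounds for (1) follow from Theorem 1(c) and (d). For the lower bounds we construct *safety automata*, which are Büchi automata whose states are all accepting. In each final construction, $G=\Sigma^\omega$ and $c(u)\ge1$ for every $u$.

Such an automaton gives a Kripke structure for (1) in polynomial time:

1. Remove the states that have no infinite run.
2. Encode the letters of $\Sigma$ and of $\Gamma$ injectively by bit strings of one common length.
3. Replace each transition by a chain of Kripke states that spells its two codes on $\mathit{in}$ and $\mathit{out}$.
4. Link the chains of consecutive transitions, and add a fresh initial state leading to the chains of the initial transitions.

The counts that occur in (1) are then exactly the values of $c$.

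### 6.1 Encoding tilings

The following problem is NEXP-complete (see [vEB]). The input is a tile set $\Theta$, relations $\mathrm{Hor},\mathrm{Ver}\subseteq\Theta^2$, a tile $\theta_*$, and $\ell\ge1$ in unary. The question is whether there is $t:\{0,\dots,2^\ell-1\}^2\to\Theta$ such that $t(0,0)=\theta_*$ and, wherever defined,

$$(t(i,j-1),t(i,j))\in\mathrm{Hor},\qquad(t(i-1,j),t(i,j))\in\mathrm{Ver}.$$

Put $d=2\ell$ and $D=2^d$. For an address $a=2^\ell i+j$, let $a^\top=2^\ell j+i$. Bit $k$ of $a^\top$ is bit $(k+\ell)\bmod d$ of $a$.

Let $\rho_0=d$. For $0<a<D$, let $\rho_a$ be the index of the lowest $1$-bit of $a$. Bit $k$ of $a$ is $1$ if $\rho_a=k$, is $0$ if $\rho_a>k$, and equals bit $k$ of $a-1$ otherwise. So an automaton reading $\rho_0\rho_1\cdots$ can track any one address bit with two states.

Let $\Sigma=(\{0,\dots,d\}\times\Theta^2)\cup\{\dashv\}$. A word is *well formed* if it has the form

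$$(\rho_0,\theta_0,\theta'_0)\cdots(\rho_{D-1},\theta_{D-1},\theta'_{D-1})\dashv^\omega,$$

where $\theta_0=\theta_*$, and where $(\theta_{a-1},\theta_a)\in\mathrm{Hor}$ and $(\theta'_{a-1},\theta'_a)\in\mathrm{Ver}$ whenever $\rho_a<\ell$. It is *consistent* if also $\theta_a=\theta'_{a^\top}$ for every $a$.

A tiling exists if and only if a consistent word exists. The two tile tracks list the tiling by rows and by columns, respectively.

### 6.2 Three components

**Checkers.** The well-formed words are the intersection of $d+1$ deterministic safety automata of polynomial size.

One checker verifies the tile conditions. It also verifies that the first letter, and no other, has first component $d$, and that $\dashv$ is followed only by $\dashv$.

For each $k<d$, another checker tracks address bit $k$, which is $0$ after the first letter. From then on it requires this bit to be $0$ before a letter with first component $k$. It requires the bit to be $1$ before $\dashv$, and before a letter with first component greater than $k$.

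Together, these checkers force each later triple to increment the address. They also force $\dashv$ to begin exactly after address $D-1$.

**Selector.** This safety automaton has states $0,\dots,d,\bot$ and starts in $d$. State $\bot$ loops on every letter, and no other state has a move on $\dashv$. On a triple with first component $\rho$:

- a state $i>\rho$ stays where it is;
- state $\rho$ moves to any $i<\rho$, or it *fires* by moving to $\bot$;
- a state $i<\rho$ has no move.

The selector has at most $D$ infinite runs on **every** input. To see this, give state $i$ weight $2^i$ and give $\bot$ weight $1$. On any letter, the total weight of the successors of a state is at most the weight of that state. So there are at most $D$ runs of each finite length.

On a well-formed word there are exactly $D$ runs, one firing at each address. Indeed, by induction, after address $a$ there is exactly one unfired run in state $k$ for each zero bit $k$ of $a$, and there are no others. For $a<D-1$, the next letter names the lowest zero bit. The run in that state splits into one firing run and one run for each lower bit.

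**Comparator.** For $E\subseteq\Theta^2$, the automaton $\mathcal C_E$ runs two selectors in parallel and outputs the pair of their new states at each step. Write $a$ and $a'$ for the addresses at which they fire. At the start, $\mathcal C_E$ guesses one of the following claims, and does not output it:

- for some $k<d$ and $b\in\{0,1\}$: bit $k$ of $a$ is $b$, and bit $k$ of $(a')^\top$ is $1-b$;
- for some $(\theta,\theta')\in E$: $\theta_a=\theta$ and $\theta'_{a'}=\theta'$.

Each selector may fire only when its half of the claim holds. This requires tracking at most two address bits, so $\mathcal C_E$ has polynomial size.

Every output is a pair of selector runs. So there are at most $D^2$ outputs on any input. On a well-formed word, the pair $(a,a')$ occurs if and only if $a'\ne a^\top$ or $(\theta_a,\theta'_{a'})\in E$. The number of outputs is then

$$D^2-D+|\{a:(\theta_a,\theta'_{a^\top})\in E\}|. \tag{4}$$

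### 6.3 The reductions

**The comparisons $\le$ and $<$.** Take the disjoint union of the following automata, with disjoint output alphabets:

- the comparator $\mathcal C_E$, where $E$ is equality;
- the $d+1$ checkers, each emitting a constant letter;
- an automaton that ignores its input and emits any $2d$-bit numeral smaller than $D^2-d$, followed by zeros.

The last automaton has $O(d)$ states and exactly $D^2-d$ outputs. Hence $c(u)\le2D^2+1$ for every $u$. Equality requires all the checkers to accept, so by (4) it holds exactly when $u$ is consistent.

Thus $c(u)\le2^{2d+1}$ for all $u$ if and only if there is no tiling. Adding one to the threshold handles $<$.

**The comparisons $>$ and $\ge$.** Take the disjoint union of $\mathcal C_E$, where $E$ is inequality, and the $d+1$ checkers, again with disjoint output alphabets. Redirect every missing transition of a checker to a sink that can emit any word over two letters.

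If $u$ is not well formed, then $c(u)=\infty$. If $u$ is well formed, (4) gives

$$c(u)=D^2-D+d+1+|\{a:\theta_a\neq\theta'_{a^\top}\}|.$$

Thus $c(u)>D^2-D+d+1$ for all $u$ if and only if there is no tiling. Adding one to the threshold handles $\ge$.

**Finite words.** Restrict the first construction to finite inputs that end at their first $\dashv$. The same counts show that this transducer is $2^{2d+1}$-valued if and only if there is no tiling. Membership in coNEXP follows from Lemma 4 and the evaluation procedure in the proof of Theorem 1(d).

**Equality and approximation.** Emptiness of the intersection of a given list of DFAs is PSPACE-complete [Ko]. Add a letter $\dashv$ to their alphabet. Take one component that outputs $0^\omega$ on every input. For each DFA, add a component that outputs only $1$s and simulates the DFA up to the first $\dashv$. There it blocks if the DFA accepts, and otherwise it continues forever.

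Then $c(u)=1$ if $u$ starts with $x\dashv$ for some $x$ in the intersection, and $c(u)=2$ otherwise. So $c$ is identically $2$ if and only if the intersection is empty.

For the same instance, any estimate of $c^-$ as in Theorem 1(a) equals $1$ if the intersection is nonempty, and is at least $2$ otherwise. So the approximation problem is PSPACE-hard as well. ∎
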